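\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gu}{\mathfrak u}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\tX}{\widetilde X}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{On truncated characters and the quantum Verlinde rule}
\author{Claude}
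\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a quantum Verlinde rule for $sl_N$ and $sp_{2N}$. It gives the
graded character of coinvariants, at any level and for any number of
points, as an alternating sum of graded multiplicities in a fusion product.
We also prove the Feigin--Loktev formula for the nilpotent subalgebra of
$sl_3$. The main tool is a vanishing theorem for current algebras, obtained
from the positivity of direct images. Finally, we show that the
Feigin--Loktev conjecture on Virasoro coinvariants is false for every
minimal model outside the $(2,2s+1)$ series.
\end{abstract}

\section*{Introduction}

The Verlinde rule computes dimensions of spaces of coinvariants. These
spaces are also filtered by energy, and Feigin and Loktev \cite{FL} asked
for a $q$--version of the rule which computes their graded characters. They
introduced fusion products for this purpose, and stated conjectures for
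current algebras and for the Virasoro algebra. This paper deals with both.

Let $\g$ be a simple Lie algebra with highest root $\theta$,
$(\theta,\theta)=2$, and dual Coxeter number $h^\vee$. Let $G$ be the
simply connected group. For an integer $k\ge1$ let $\Delta_k$ be the set of
dominant weights with $(\lambda,\theta)\le k$. Place the integrable module
$L=L_{k,\lambda}$ at infinity, so that it is generated over $\g[t]$ by the
irreducible $\g$--module $\pi_\lambda$ in degree $0$. Let $\ga$ be $0$ or
the maximal nilpotent subalgebra $\gn$. For $\cP=(p_1,\dots,p_n)\in\C^n$
put
$$V(k,\lambda,\cP,\ga)=L\Big/\Big(\ga[t]+\prod_i(t-p_i)\,\g[t]\Big)L .$$
This space is filtered by degree, and it is graded if $\cP=0$. It is a
module over $\mathfrak r$, where $\mathfrak r=\g$ for $\ga=0$ and
$\mathfrak r$ is the Cartan subalgebra for $\ga=\gn$. We write $\ch_q$ for
the graded $\mathfrak r$--character of the associated graded space.

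Recall the fusion product $\pi_1*\dots*\pi_n$ of cyclic $\g$--modules.
One evaluates $\g[t]$ at distinct points $z_1,\dots,z_n$, filters
$\pi_1\otimes\dots\otimes\pi_n$ by the subspaces
$\mathcal F^d=U^{\le d}(\g[t])(v_1\otimes\dots\otimes v_n)$, where $d$ is
the degree in $t$, and takes the associated graded module. We apply this to
$$\Pi_k=U(\g)\big/\big(U(\g)e_\theta^{k+1}U(\g)+U(\g)\ga\big)$$
with cyclic vector $1$. An element $x\in\mathfrak r$ acts on $\Pi_k$ by
right multiplication by $-x$. For $\ga=\gn$ we get
$\bigoplus_{\eta\in\Delta_k}\pi_\eta$ with the sum of highest vectors. For
$\ga=0$ we get the Zhu algebra
$\bigoplus_{\eta\in\Delta_k}\operatorname{End}\pi_\eta$ with its unit.

Write the shifted action of the affine Weyl group as
$w\circ(\lambda+k\Lambda_0)=w(\lambda,k)+k\Lambda_0-d_w(\lambda,k)\delta$.

\begin{thmA}
Let $(\g,\ga)$ be $(sl_N,0)$, $(sp_{2N},0)$ or $(sl_3,\gn)$. Then the fusion
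power $\Pi_k^{*n}$ does not depend on the points $z_i$. For all $k$, $n$,
$\lambda\in\Delta_k$ and $\cP\in\C^n$ we have
\begin{equation}\label{qV}
\ch_qV(k,\lambda,\cP,\ga)=
\sum_{\substack{w\in W_{aff}\\ w(\lambda,k)\ \mathrm{dominant}}}
(-1)^{l(w)}q^{d_w(\lambda,k)}
\ch_q\big(\pi_{w(\lambda,k)}\otimes\Pi_k^{*n}\big)^{\g}.
\end{equation}
\end{thmA}

For $\ga=0$ the right hand side can be made explicit. Embed $\g\oplus\g$ by
blocks into $\g'=sl_{2N}$ or $sp_{4N}$. Let $[m]$ be the irreducible
$\g'$--module with highest weight $m\omega_N$ or $m\omega_{2N}$
respectively, with its highest vector.

\begin{thmB}
Let $\ga=0$. For $sp_{2N}$ the module $\Pi_k^{*n}$ is the restriction of
$[k]^{*n}$. For $sl_N$ its graded $\g\oplus\g$--character is
\begin{equation}\label{char}
\ch_q\Pi_k^{*n}=\sum_{j=0}^n(-1)^jq^{j(j-1)/2}\binom nj_q
\ch_q\big([k]^{*(n-j)}*[k-1]^{*j}\big).
\end{equation}
\end{thmB}

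The modules $[m]$ are Kirillov--Reshetikhin modules. So the multiplicities
in their fusion products are generalized Kostka polynomials, given by the
fermionic formulas of \cite{AK,DK}.

Up to the convention on dual modules, \eqref{qV} for $\ga=\gn$ is
Conjectures 3.4 and 3.5 of \cite{FL}. For $\ga=0$ it is Conjecture 3.6 with
one change: our cyclic vector is the unit, while \cite{FL} uses the sum of
highest vectors. We show that with the original vector Conjecture 3.6 is
false in every type other than $A$ and $C$. We do not decide whether the two
vectors give the same character in types $A$ and $C$, and we do not prove
\eqref{qV} for further pairs $(\g,\ga)$.

For the Virasoro algebra the answer is different. As in \cite{FL}, let
$L_j=t^{j+1}\partial_t$ have degree $j$, and let $A_r$ be spanned by $L_j$,
$j\ge r$. The algebra $A_{2n-1}$ deforms to
$A(\cP)=\prod_{i=1}^n(t-p_i)^2\,\C[t]\partial_t$. The conjecture which opens
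\cite{FL} says that $\dim\pi/A_{2n-1}\pi=\dim\pi/A(\cP)\pi$ for every
representation $\pi$ of a minimal model. Feigin and Frenkel \cite{FFr}
proved it for the $(2,2s+1)$ models. These turn out to be the only ones.

\begin{thmC}
Let $\pi$ be the vacuum representation of the $(p,p')$ minimal model,
$3\le p<p'$. Let $\cP$ consist of three distinct points. Then
$$\dim\pi/A_5\pi>\dim\pi/A(\cP)\pi .$$
\end{thmC}

Let us mention earlier work. For $sl_2$ the coinvariants were studied in
\cite{FKLMM}, and their characters were expressed through fusion products
in \cite{FJKLM}. In higher rank the case $n=2$, $\lambda=0$, $\ga=0$ is the
comparison of the Zhu algebra with the $C_2$--algebra. It was carried out for
$sl_N$ in \cite{FFL} and for $sp_{2N}$ in \cite{FLi}; see \cite{F} for a
discussion of larger $n$. The idea of passing to $\g'$ comes from
\cite{FFL,FLi}. The use of Nakano's identity for current algebras is due to
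Teleman \cite{T}, who treated evaluation modules at distinct points; see
also \cite{HK}. We combine it with a theorem of Berndtsson \cite{B}, and
this lets us work after the points have collided. The models $(2,2s+1)$ are
also singled out by a related property, classical freeness \cite{EH}.

Section \ref{van} contains the vanishing theorem, which holds for any simple
Lie algebra. In section \ref{jets} we realize fusion products on spaces of
jets and check that the theorem applies to them. Theorems A and B are proved
in section \ref{appl}, and Theorem C in section \ref{vir}.

\section{Curvature of current algebra modules}\label{van}

\subsection{Nakano's identity}

Fix a compact form of $\g$. Let $a\mapsto a^*$ be the antilinear map equal
to $-1$ on it, and put $(at^m)^*=a^*t^{-m}$. Equip $\gu=t\g[t]$ with the
Hermitian form $\la at^m,bt^l\ra=m\delta_{ml}(a,b^*)$. We use the
orthonormal basis $\{x_i\}$ formed by the elements $at^m/\sqrt m$, where
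$a=a^*$ runs over an orthonormal basis of $\g$. Brackets are taken in
$\g[t,t^{-1}]$, without central term. Subscripts $+,0,-$ denote the parts of
positive, zero and negative degree.

By a {\it Hermitian module} we mean a graded $\g[t]$--module $(M,\rho)$ with
finite--dimensional components and degrees bounded above, together with a
positive Hermitian form. The components must be orthogonal, and
$\rho(a)^*=\rho(a^*)$ for $a\in\g$. Extend $\rho$ linearly to
$\g[t,t^{-1}]$ by $\rho(x^*)=\rho(x)^*$, and define the {\it curvature}
$$R(x,y)=[\rho(x),\rho(y^*)]-\rho([x,y^*]),\qquad x,y\in\gu .$$
We write $R\ge c$ if $\sum_{i,j}\la R(x_i,x_j)v_j,v_i\ra\ge c\sum_i\|v_i\|^2$
for all finite families $v_i\in M$.

Curvature is additive in tensor products. A unitary module of level $\ell$
over the affine algebra has $R(x,y)=\ell\la x,y\ra$. This applies, with
$\ell=k$, to the graded dual $L^\vee$ of $L$, which is an ordinary
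integrable highest weight module. Below cohomology is computed with the
complex $\Lambda\gu^\vee\otimes M$, which is finite--dimensional in each
degree.

\begin{proposition}\label{nak}
If $R\ge c>-2h^\vee$, then $H^p(\gu,M)^\g=0$ for $p>0$.
\end{proposition}

\begin{proof}
For $v\in\g[t,t^{-1}]$ define an operator $\nabla_v$ on $\gu$, linear in $v$,
by
$$\nabla_{at^m}(bt^l)=\frac l{m+l}[a,b]t^{m+l}\quad(m>0),\qquad
\nabla_{at^m}z=[at^m,z]_+\quad(m\le0).$$
Then $\nabla_v^*=\nabla_{v^*}$, and $\nabla_xz-\nabla_zx=[x,z]$ for
$x,z\in\gu$. Put
$R_\gu(x,y)=[\nabla_x,\nabla_{y^*}]-\nabla_{[x,y^*]}$. The last relation
gives
\begin{equation}\label{sym}
R_\gu(x,y)z-R_\gu(z,y)x=
\big([x,[y^*,z]]+[[y^*,x],z]-[y^*,[x,z]]\big)_+=0 .
\end{equation}

Let $D(v)$ be the operator on cochains induced by $\rho(v)$ and $\nabla_v$,
so that $D(v)^*=D(v^*)$. Let $\iota(x)$ be the contraction. Put
$D_i=D(x_i)$ and $\iota_i=\iota(x_i)$. The differential is
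$d=\sum\iota_i^*D_i$. For a $\g$--invariant $p$--cochain $\varphi$ put
$$A_{ij}=D_i\iota_j\varphi,\qquad B_{ij}=\iota(\nabla_{x_i}x_j)\varphi,$$
so that $\iota_jD_i\varphi=A_{ij}-B_{ij}$. All the following sums are
finite. We have
\begin{align*}
\|d\varphi\|^2&=\sum\|D_i\varphi\|^2-\sum\la A_{ij}-B_{ij},A_{ji}-B_{ji}\ra,\\
\|d^*\varphi\|^2&=\sum\la A_{ij},A_{ji}\ra
+\sum\la[D_i,D_j^*]\iota_j\varphi,\iota_i\varphi\ra,\\
[D_i,D_j^*]&=R(x_i,x_j)-\sum_l\iota_l^*\,\iota\big(R_\gu(x_i,x_j)x_l\big)
+D([x_i,x_j^*]).
\end{align*}
The term with $R_\gu$ contributes zero, by \eqref{sym} and the antisymmetry
of $\iota_l\iota_i\varphi$. Since
$[x_i,x_j^*]_+=-\sum_l\la x_i,\nabla_{x_j}x_l\ra x_l$, the part
$D([x_i,x_j^*]_+)$ contributes $-\sum\la A_{ij},B_{ji}\ra$. The part
$D([x_i,x_j^*]_-)$ contributes the complex conjugate. So all terms
containing $A$ cancel in $\|d\varphi\|^2+\|d^*\varphi\|^2$.

Let $N_s=\sum_{\deg x_i=s}\|\iota_i\varphi\|^2$. As $\varphi$ is invariant,
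$D(a)\iota_j\varphi=\iota([a,x_j])\varphi$ for $a\in\g$. The Casimir element
acts on $\g$ by $2h^\vee$. Hence $D([x_i,x_j^*]_0)$ contributes
$2h^\vee\sum N_s/s$, while
$$-\sum\la B_{ij},B_{ji}\ra=\sum_{m,l>0}\ \sum_{a,b}
\frac{\|\iota([a,b]t^{m+l})\varphi\|^2}{(m+l)^2}
=2h^\vee\sum_s\frac{s-1}sN_s .$$
Since $\sum N_s=p\|\varphi\|^2$, we obtain
$$\|d\varphi\|^2+\|d^*\varphi\|^2=\sum\|D_i\varphi\|^2
+\sum\la R(x_i,x_j)\iota_j\varphi,\iota_i\varphi\ra+2h^\vee p\|\varphi\|^2 .$$
This is at least $(c+2h^\vee)p\|\varphi\|^2$. So there are no nonzero
invariant harmonic $p$--cochains for $p>0$.
\end{proof}

\begin{definition}
A finite--dimensional graded $\g[t]$--module $F$ is {\rm $k$--acyclic} if
$H^p(\gu,L_{k,\lambda}^\vee\otimes F)^\g=0$ for all $p>0$ and
$\lambda\in\Delta_k$.
\end{definition}

By the long exact sequence, the quotient of a $k$--acyclic module by a
$k$--acyclic submodule is $k$--acyclic.

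\subsection{Vanishing theorem}

We need the following case of Berndtsson's theorem \cite[Theorem 1.2]{B}.
Let $X$ be a smooth projective variety and $\cN$ a line bundle on it. Let
$w$ range over a ball in $\C^r$. Suppose that the pull--back of $\cN$ to the
product of the ball and $X$ has a smooth metric of semipositive curvature.
Then the resulting $L^2$ metrics $\la h(w)f,f\ra$ on $H^0(X,K_X\otimes\cN)$
are Nakano semipositive. If $h(0)=1$, this says at $w=0$ that
\begin{equation}\label{bern}
\sum_{i,j}\big\la(\bar\partial_ih\,\partial_jh-\bar\partial_i\partial_jh)v_j,
v_i\big\ra\ge0 .
\end{equation}

Now suppose that $X$ is connected and that $\C^*\ltimes G(\C[t]/t^m)$ acts on
it for some $m$, where $\C^*$ rescales $t$. We say that $\cN$ {\it has level}
$\ell$ if it is the pull--back of $\cO(1)$ under an equivariant map
$X\to\PP(E)$. Here $\PP(E)$ is the space of lines in a finite--dimensional
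graded $\g[t]$--submodule $E$ of a Hermitian module with
$R(x,y)=\ell\la x,y\ra$. Levels add under tensor products.

\begin{theorem}\label{vanish}
Suppose that $\cN$ has level $\ell$, $0<\ell\le k+2h^\vee$, and has a nonzero
homogeneous $\g[t]$--invariant section $s$. Then $F=H^0(X,K_X\otimes\cN)$ is
$k$--acyclic.
\end{theorem}

\begin{proof}
Let $\xi\in E$ denote a nonzero vector in the line attached to a point of
$X$. Choose $0<\epsilon<1$ such that $|s|^{-2\epsilon}$ is locally
integrable. The norm
\begin{equation}\label{norm}
\|f\|^2=\int_X|f(\xi)|^2\,|s(\xi)|^{-2\epsilon}\,\|\xi\|^{-2(1-\epsilon)}
\end{equation}
makes $F$ a Hermitian module. Here $f(\xi)$ is a form of top degree, and
the integrand does not depend on the choice of $\xi$. We show that
$R_F\ge-\ell'$, where $\ell'=(1-\epsilon)\ell$. Then $L^\vee\otimes F$ has
curvature at least $k-\ell'>-2h^\vee$, and proposition \ref{nak} applies.

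Put $x=\sum_{i\le r}\bar w_ix_i$ and $\xi_w=(1+x^*+\frac12x^{*2})\xi$,
computed in the ambient Hermitian module. The vector $\xi_w$ is nonzero,
depends holomorphically on $(w,\xi)$, and stays in a finite--dimensional
space. So for $\delta>0$ the weight
$$(1-\epsilon)\log\|\xi_w\|^2+\epsilon\log\big(|s(\xi)|^2+\delta\|\xi_w\|^2\big)$$
defines a smooth metric of semipositive curvature. Let $\delta\to0$. The
$w$--derivatives of the weight are bounded uniformly in $\delta$. By
dominated convergence the $L^2$ metrics converge together with their
$w$--derivatives. So \eqref{bern} holds for the limit metric $\|f\|_w$,
which is \eqref{norm} with $\|\xi_w\|$ in place of $\|\xi\|$.

It remains to compute this metric to second order. Write
$[x,x^*]=\beta+\beta^*$ with $\beta=[x,x^*]_++\frac12[x,x^*]_0$, and put
$b=\exp(x+\beta)$. In any Hermitian module, modulo $O(|w|^3)$,
\begin{equation}\label{bb}
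b^*b=1+\rho(x)+\rho(x)^*+\tfrac12\rho(x)^2+\tfrac12\rho(x)^{*2}
+\rho(x)^*\rho(x)+\rho([x,x^*]).
\end{equation}
The operator which computes $\|\xi_w\|^2$ has the same expansion, with the
last two terms replaced by $\rho(x)\rho(x)^*$. The difference is
$\ell|w|^2$. Therefore
$\|\xi_w\|^2=e^{\ell|w|^2}\|b\xi\|^2(1+O(|w|^3))$, uniformly on $X$.
Since $s(b\xi)=s(\xi)$, a change of variables in the integral gives
$$\|f\|_w^2=e^{-\ell'|w|^2}\|bf\|^2+O(|w|^3).$$
Now use \eqref{bb} in $F$. At $w=0$ we get $\bar\partial_ih=\rho(x_i)$,
$\partial_jh=\rho(x_j)^*$ and
$$\bar\partial_i\partial_jh=\rho(x_j)^*\rho(x_i)+\rho([x_i,x_j^*])-\ell'\delta_{ij}.$$
Thus \eqref{bern} says exactly that $R_F\ge-\ell'$.
\end{proof}

\section{Fusion products and jets}\label{jets}

\subsection{Convolution varieties}

Let $G'$ be a simple group and $Y$ a cominuscule flag variety of $G'$. Let
$\cO(1)$ be the ample generator of $\operatorname{Pic}Y$, and write
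$K_Y=\cO(-\kappa)$. The highest weight $\omega$ of $W=H^0(Y,\cO(1))$ is the
fundamental weight of a long simple root $\alpha$. We also regard it as a
minuscule coweight. Let $W_j\subset W$ be the sum of the weight spaces with
$(\omega-\nu,\omega)=j$. Then $W_0$ is the fibre of $\cO(1)$ at the base
point, and $W_1$ is the cotangent space there, twisted by this fibre.

For a variety $\Sigma$ let $J\Sigma$ be the space of maps
$\operatorname{Spec}\C[t]/t^n\to\Sigma$. If $\Sigma\subset Y$, let $\cM$ be
the pull--back of $\cO(1)$ to $J\Sigma$ under evaluation at $t=0$.

Let $\tau$ act on $W((t))$ by $t^{1-j}$ on $W_j$. Denote by $\tX$ the variety
of chains of lattices
$$\cW_i=g_1\tau\cdots g_i\tau\,W[[t]],\qquad 0\le i\le n,\quad g_i\in G'[[t]].$$
Put $\cM_i=\cW_{i-1}/(\cW_{i-1}\cap\cW_i)$ and $\cL=\cM_1\cdots\cM_n$. This
is the convolution variety of $n$ copies of $\omega$. We use the following
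standard facts (see \cite{K,MV,Z}).

(a) $\tX$ is a tower of $n$ bundles with fibre $Y$, and $\cM_i$ is the
$i$--th relative $\cO(1)$. We have $K_{\tX}=\cL^{-\kappa}$. The variety $\tX$
together with the $\cM_i$ deforms to $Y^n$.

(b) The map $p:\cW_\bullet\mapsto\cW_n$ is birational onto the normal
Schubert variety $X=\overline{\mathrm{Gr}^{n\omega}}$. It is an isomorphism
over the open $G'[[t]]$--orbit. This orbit is $JY$, and its complement has
codimension at least $2$.

(c) $X$ embeds equivariantly into the projectivization of an integrable
module of level one, and $\cL$ is the pull--back of $\cO(1)$. The same holds
for $\cW_i$ and $\cM_1\cdots\cM_i$.

(d) For a regular dominant cocharacter, the part of an orbit
$\mathrm{Gr}^\nu\subset X$ attracted to the fixed point $t^\mu$ is empty or
has codimension $\hgt(n\omega-\nu)+\hgt(n\omega-\mu)$ in $X$
\cite[Theorem 3.2]{MV}.

Since $t\cW_{i-1}\subset\cW_i$, multiplication by $t$ induces equivariant
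maps $\cM_i\to\cM_{i+1}$ of degree one. They are isomorphisms over $JY$, as
one sees at $g_1=\dots=g_n=1$. The image of $t\cW_{i-1}$ in $\cW_i/t\cW_i$ is
an extremal line. So the zero divisor $E_i$ of this map is a locally trivial
family of Schubert divisors in the $(i+1)$--th $Y$--bundle.

\begin{lemma}\label{ext}
Let $f:Z\to Z'$ be a morphism of projective schemes, with $Z$ Gorenstein of
pure dimension $d$. Suppose that a line bundle $\mathcal A$ and the bundle
$K_Z\mathcal A^{-1}$ have no higher direct images. Then sections of
$f_*\mathcal A$ extend uniquely across closed subsets of dimension at most
$d-2$.
\end{lemma}

\begin{proof}
The Grothendieck dual of $f_*\mathcal A$ is $f_*(K_Z\mathcal A^{-1})[d]$.
So $f_*\mathcal A$ is Cohen--Macaulay of dimension $d$.
\end{proof}

For $S\subset\{1,\dots,n\}$ put $\cL^k_S=\cL^k\prod_{i\in S}\cM_i^{-1}$. Let
$r_k=\dim H^0(Y,\cO(k))$.

\begin{lemma}\label{line}
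For $k\ge1$ the bundle $\cL^k_S$ has no higher cohomology, and
$$H^0(\tX,\cL_S^k)=H^0(JY,\cM^{nk-|S|})$$
with a shift of degree by $k\binom n2-\sum_{i\in S}(i-1)$. This space has
dimension $r_k^{n-|S|}r_{k-1}^{|S|}$.
\end{lemma}

\begin{proof}
If $S$ is a final segment, then $\cL_S^k$ is nef by (c). As $-K_{\tX}$ is
nef and big, the Kawamata--Viehweg theorem gives the vanishing.

For $1\le i<n$ let $f$ be the birational map which forgets $\cW_i$. The
bundles $K_{\tX}$, $\cM_i\cM_{i+1}$ and $\cM_j$ for $j\ne i,i+1$ are
pull--backs under $f$. The bundle $\cM_i$ is $f$--nef, and $\cM_{i+1}$ is
$f$--numerically equivalent to $\frac12E_i$. A Schubert divisor is
Gorenstein with rational singularities. So $(\tX,\frac12E_i)$ is klt, by
inversion of adjunction \cite{KM}. By the relative Kawamata--Viehweg
theorem, $\cM_i$ and $\cM_{i+1}$ have no higher direct images.

The map $f_*\cM_i\to f_*\cM_{i+1}$ is an isomorphism outside $f(E_i)$, which
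has codimension at least $2$ by (b) for two factors. By lemma \ref{ext} it is
an isomorphism. Thus exchanging $i$ and $i+1$ in $S$ does not change the
cohomology, and the vanishing holds for all $S$.

Taking $k$ large we get $R^{>0}p_*\cL_S^k=0$. Now apply lemma \ref{ext} to
$p$, using $S$ and its complement. The shift comes from the identifications
$t^{i-1}:\cM\to\cM_i$ over $JY$. The dimension is the Euler characteristic,
which can be computed on $Y^n$.
\end{proof}

\subsection{Hyperplane sections}

In this subsection $G'$ is simply laced. Let $\Sigma\subset Y$ be the zero
scheme of a nonzero $\sigma\in W$, and let $\Sigma^{sm}$ be its smooth
locus. Let $Z_i\subset\tX$ be the subscheme on which $\sigma$ belongs to
$\cW_0,\dots,\cW_i$. So $Z_0=\tX$, and $Z_i$ is the zero scheme in $Z_{i-1}$
of the image of $\sigma$ in $\cM_i$. Put $Z=Z_n$.

Over $JY$ we have $\cW_i=g\tau^iW[[t]]$. There $Z$ is given by the condition
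that the $W_0$--component of $g^{-1}\sigma$ is divisible by $t^n$. Hence
$Z\cap JY=J\Sigma$.

\begin{lemma}\label{dim}
{\rm (i)} $Z$ has codimension $n$ in $\tX$.

{\rm (ii)} The part of $Z$ which lies over $\Sigma\setminus\Sigma^{sm}$
under the first projection $\tX\to Y$ has codimension at least $n+2$ in
$\tX$.

{\rm (iii)} $p(Z)\setminus JY$ has codimension at least $n+2$ in $X$.
\end{lemma}

\begin{proof}
As $Z$ is cut out by $n$ successive equations, we only need upper bounds for
the dimensions. The three sets form proper $G'$--equivariant families over
$\PP(W)$. Every orbit closure in $\PP(W)$ contains the highest line. By
semicontinuity we may assume that $\sigma$ is a highest vector. Then each
set is closed and stable under the maximal torus. So it lies in the union of
the attracting sets of its own fixed points.

The fixed points of $\tX$ are sequences $(\mu_1,\dots,\mu_n)$ of weights of
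the minuscule module $W$. By (a), the attracting cell of such a point has
codimension $\sum\hgt(\omega-\mu_i)$. Let $d_i=(\omega-\mu_i,\omega)$ be the
coefficient of $\alpha$ in $\omega-\mu_i$. The $i$--th conjugate of $\tau$
multiplies $\sigma$ by $t^{1-d_i}$. So $\sigma\in\cW_n$ means that
$\sum d_i\ge n$. This proves (i).

In (ii) we have in addition $d_1\ge2$. Write $\omega-\mu_1=d_1\alpha+\gamma$.
This vector has square length $2d_1$. If $\gamma$ were zero or a simple
root, the square length would be at least $2d_1^2-2d_1+2>2d_1$. So
$\hgt(\omega-\mu_1)\ge d_1+2$, which proves (ii).

A fixed point $t^\mu$ of $p(Z)$ lifts to a fixed point of $Z$. So the
coefficient of $\alpha$ in $n\omega-\mu$ is at least $n$. The point with
$\mu=n(\omega-\alpha)$ is extremal and lies in $JY$. For all the others
$\hgt(n\omega-\mu)\ge n+1$. Now (iii) follows from (d).
\end{proof}

For $n=1$ the lemma shows that $\Sigma$ is normal.

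\begin{proposition}\label{hyp}
For $k\ge1$, $1\le i\le n$ and $S\subset\{i+1,\dots,n\}$, multiplication by
$\sigma$ gives exact sequences
\begin{equation}\label{ses}
0\to H^0(Z_{i-1},\cL^k_{S\cup\{i\}})\to H^0(Z_{i-1},\cL^k_S)
\to H^0(Z_i,\cL^k_S)\to0 .
\end{equation}
Moreover, $H^0(Z,\cL^k)=H^0(J\Sigma^{sm},\cM^{nk})$, with a shift of degree
by $k\binom n2$.
\end{proposition}

\begin{proof}
By lemma \ref{dim}(i), applied to $i$ factors, each $Z_i$ is a local
complete intersection and a Cartier divisor in $Z_{i-1}$. This gives exact
sequences of sheaves. Starting from lemma \ref{line}, induction on $i$ shows
that $\cL^k_S$ has no higher cohomology on $Z_i$ for
$S\subset\{i+1,\dots,n\}$. This proves \eqref{ses}.

Taking $k$ large we get $R^{>0}p_*\cO_Z=0$. By adjunction
$K_Z=\cL^{1-\kappa}$ is a pull--back under $p$. So lemma \ref{ext} applies
to $\cL^k$ on $Z$. By lemma \ref{dim}, the set $p(Z)\setminus J\Sigma^{sm}$
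has dimension at most $\dim Z-2$.
\end{proof}

\subsection{Computation of the fusion product}

Let $\Sigma$ be $Y$ or a hyperplane section as above. Suppose that $G$ maps
to $G'$ and acts on $\Sigma$ with a dense orbit $Gy$. Evaluation at $y$ is a
cyclic vector of the $\g$--module $\pi(m)=H^0(\Sigma,\cO(m))^*$.

\begin{lemma}\label{lead}
For any distinct $z_1,\dots,z_n$ the dual of $\pi(m_1)*\dots*\pi(m_n)$ embeds
into $H^0(J\Sigma^{sm},\cM^{m_1+\dots+m_n})$ as a graded $\g[t]$--module.
\end{lemma}

\begin{proof}
Let $\Phi\in\bigotimes H^0(\Sigma,\cO(m_i))$. For a formal arc $\gamma$ in
the punctured cone over $\Sigma^{sm}$ expand
$$\Phi\big(\gamma(\epsilon z_1),\dots,\gamma(\epsilon z_n)\big)
=\sum_d\epsilon^d\Phi_d(\gamma).$$
Up to multiplication by units of $\C[[t]]$, the arcs $g(t)y$ with
$g\in G[[t]]$ are dense. Hence $\Phi_0,\dots,\Phi_{d-1}$ vanish identically
if and only if $\Phi$ annihilates $\mathcal F^{d-1}$. In this case
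multiplication of $\gamma$ by a unit $c(t)$ multiplies $\Phi_d$ by
$c(0)^{\sum m_i}$.

So $\Phi\mapsto\Phi_d$ embeds the dual of the fusion product, equivariantly,
into sections of $\cM^{\sum m_i}$ on the arc space of $\Sigma^{sm}$. The
ideal $\prod(t-z_i)\g[t]$ kills the tensor product, so $t^n\g[t]$ kills the
fusion product. Therefore these sections depend only on the arc modulo
$t^n$.
\end{proof}

Take $G=G'$, $\Sigma=Y$ and put $[m]=H^0(Y,\cO(m))^*$. Comparing dimensions
with lemma \ref{line} we get
\begin{equation}\label{KR}
H^0(JY,\cM^{nk-j})^*=[k]^{*(n-j)}*[k-1]^{*j}.
\end{equation}
This is a geometric form of the known relation between these fusion products
and truncated Weyl modules; compare \cite{KL}.

\begin{theorem}\label{acyc}
Let $\g\subset\g'$ be a simple subalgebra of Dynkin index one, with
$\kappa\le2h^\vee$ and $W^\g\ne0$. Let $\Sigma$ be $Y$ or, if $G'$ is simply
laced, the zero scheme of a nonzero $\sigma\in W^\g$. Suppose that $G$ has a
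dense orbit in $\Sigma$. Then for any distinct $z_i$ the dual of
$\pi(k)^{*n}$ is
$$F=H^0(J\Sigma^{sm},\cM^{nk}),$$
and $F$ is $k$--acyclic. For a hyperplane section, $\ch_q\pi(k)^{*n}$ is the
right hand side of \eqref{char}.
\end{theorem}

\begin{proof}
First we show that all the modules $H^0(\tX,\cL_S^k)$ are $k$--acyclic. By
lemma \ref{line} we may assume that $S$ is a final segment. Then
$$\cL^k_S=K_{\tX}\otimes\cN,\qquad
\cN=\cL^{k-1+\kappa}\,\cM_1\cdots\cM_{n-|S|}.$$
Choose compatible compact forms of $\g$ and $\g'$. By (c) and the condition
on the index, $\cN$ has positive level at most $k+\kappa\le k+2h^\vee$. A
nonzero vector of $W^\g$ gives a homogeneous $\g[t]$--invariant section of
$\cM_1$. The maps $\cM_i\to\cM_{i+1}$ produce such sections of all $\cM_i$,
and hence of $\cN$. So theorem \ref{vanish} applies.

For $\Sigma=Y$ this shows that $F$ is $k$--acyclic. For a hyperplane section
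the same follows by induction from the sequences \eqref{ses}, which are
$\g[t]$--equivariant. The dimension of $F$ is $r_k^n$ in the first case and
$(r_k-r_{k-1})^n$ in the second. In both cases it is $(\dim\pi(k))^n$, so
the embedding of lemma \ref{lead} is an isomorphism.

Finally, \eqref{ses} expresses the character of $F^*$ as an alternating sum
over all $S$. By lemma \ref{line} the term of $S$ is \eqref{KR} with
$j=|S|$, shifted by $\sum_{i\in S}(i-1)$. It remains to use
$$\sum_{|S|=j}q^{\sum_{i\in S}(i-1)}=q^{j(j-1)/2}\binom nj_q.$$
\end{proof}

\section{Application to the Verlinde rule}\label{appl}

\subsection{Three compactifications}

Let $\Omega=G/\exp\ga$. For each pair in Theorem A we embed $\Omega$ into a
variety $\Sigma$ which satisfies the conditions of theorem \ref{acyc}. We
also choose $s\in W^\g$ and put $\partial=\Sigma\cap\{s=0\}$.

\medskip
{\it Case $(sl_N,0)$.} Let $Y$ be the Grassmannian of $N$--planes in
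$\C^N\oplus\C^N$, so $\kappa=2N=2h^\vee$. Send $g\in G$ to its graph
$\{(gv,v)\}$. Let $s'$ and $s$ be the determinants of the projections to the
first and the second summand, and put $\sigma=s'-s$. Then
$\Sigma\setminus\partial=G$. The planes which meet the summands in dimensions
$a$ and $b$ form a set of codimension $a^2+b^2$ in $Y$. Those with $a=b=1$
form a dense $G\times G$--orbit $\partial^\circ\subset\partial$.

\medskip
{\it Case $(sp_{2N},0)$.} Give the two summands of $\C^{2N}\oplus\C^{2N}$
opposite symplectic forms, and let $\Sigma=Y$ be the Lagrangian
Grassmannian. Here $\kappa=2N+1<2h^\vee$. Define the graph and $s$ as
before. Again $\Sigma\setminus\partial=G$. The $G\times G$--orbits are
labelled by the common dimension $a$ of the two intersections, and have
codimension $a^2$. Let $\partial^\circ$ be the orbit with $a=1$.

\medskip
{\it Case $(sl_3,\gn)$.} Let $Y$ be the quadric $\xi(v)=s\sigma$ in
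$\PP(\C^3\oplus\C^{3*}\oplus\C^2)$, with coordinates $(v,\xi,s,\sigma)$.
Here $\g'=so_8$ and $\kappa=6=2h^\vee$. Let $\Sigma=\{\sigma=0\}$. The
subset where $s$, $v$, $\xi$ are all nonzero is $\Omega$, and its complement
in $\Sigma\setminus\partial$ has codimension $2$. The points of $\partial$
with $v\ne0$, $\xi\ne0$ form a dense $G$--orbit $\partial^\circ$.

\medskip
In all cases $\partial^\circ\subset\Sigma^{sm}$, because $\Sigma$ is normal.
Division by $s^{nk}$ identifies $F=H^0(J\Sigma^{sm},\cM^{nk})$ with a space of
regular functions on $J\Omega$.

\begin{lemma}\label{pole}
A regular function $f$ on $J\Omega$ belongs to $F$ if and only if, for all
$g\in JG$ and $y\in J\Omega$, the function $c\mapsto f(g\exp(ce_\theta)y)$ on
$J\mathbb A^1$ has a pole of order at most $nk$ along the divisor
$J\PP^1\setminus J\mathbb A^1$.
\end{lemma}

\begin{proof}
For $y$ in a dense open set $\Omega'\subset\Omega$, the map
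$c\mapsto\exp(ce_\theta)y$ is a linear parametrization of a line, whose point
at infinity lies in $\partial^\circ$. In the first two cases this holds for
all $y$, because $e_\theta$ is a nilpotent operator of rank one. In the
third case the point at infinity is $(e_\theta v,e_\theta\xi,0,0)$.

We obtain a map
$$\psi:G\times\PP^1\times\Omega'\to\Sigma^{sm},\qquad
(g,c,y)\mapsto g\exp(ce_\theta)y.$$
The divisor $c=\infty$ maps onto $\partial^\circ$, and $\psi^*s$ has a simple
zero along it. By generic smoothness, $\psi$ is smooth at a general point of
this divisor. So the induced map of jet spaces is smooth over such a point,
and it preserves the order of the pole. The only divisor in
$J\Sigma^{sm}\setminus J\Omega$ is the one lying over $\partial$, and the
lemma follows.
\end{proof}

For $n=1$ the condition says that $e_\theta^{k+1}$ kills all translates of
$f$. Hence $\pi(k)=\Pi_k$, compatibly with the cyclic vectors and with the
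action of $\mathfrak r$. By theorem \ref{acyc},
\begin{equation}\label{PiF}
\Pi_k^{*n}=F^*,\qquad F\text{ is $k$--acyclic}.
\end{equation}
This identification is $\mathfrak r$--equivariant, since right translations
commute with the construction of lemma \ref{lead}. For $\ga=0$ the sections
$s$ and $\sigma$ are $G\times G$--invariant, so the sequences \eqref{ses}
are $G\times G$--equivariant. Thus theorem \ref{acyc} and \eqref{KR} prove
Theorem B.

\subsection{Proof of the quantum Verlinde rule}

\begin{proposition}\label{coinv}
The graded dual of $V(k,\lambda,0,\ga)$ is $(L^\vee\otimes F)^{\g[t]}$.
\end{proposition}

\begin{proof}
The graded dual consists of the vectors $\phi\in L^\vee$ killed by
$\ga[t]+t^n\g[t]$. Such a vector is the same thing as an equivariant regular
map $J\Omega\to L^\vee$, $y\mapsto y\phi$. We have to show that the
components of this map lie in $F$. By lemma \ref{pole} it is enough to check
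the following: if $\phi'$ is killed by $t^n\g[t]$, then
$\exp(ce_\theta)\phi'$ has a pole of order at most $nk$ along
$J\PP^1\setminus J\mathbb A^1$.

Consider the curves $z\mapsto c(t)=r/(z-t)+c_0(t)$ with $r\ne0$. Passing to
$1/c$, we see that at $z=0$ they cross this divisor transversally, and that
they reach its general point. The term $c_0$ can be absorbed into $\phi'$.
So we must bound the pole at $z=0$ of the finite sum $\exp(re_+(z))\phi'$,
where
$$e_+(z)=\sum_{i\ge0}e_\theta t^i\,z^{-i-1},\qquad
e_-(z)=\sum_{i<0}e_\theta t^i\,z^{-i-1}.$$
All the coefficients commute. The current $e(z)=e_+(z)+e_-(z)$ satisfies
$e(z)^{k+1}=0$ on an integrable module of level $k$. Therefore
$$e_+(z)^m\phi'=\sum_{j\le k}\binom mj(-e_-(z))^{m-j}e(z)^j\phi'.$$
The series $e_-(z)$ has no pole, and $e(z)^j\phi'$ has a pole of order at
most $nj\le nk$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By \eqref{PiF}, $\Pi_k^{*n}$ does not depend on the $z_i$. By \eqref{PiF} and
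proposition \ref{coinv}, the homology of the complex
$(\Lambda\gu\otimes L\otimes\Pi_k^{*n})^\g$ is $V(k,\lambda,0,\ga)$, placed in
homological degree zero. The Weyl--Kac formula says that
$$\sum_p(-1)^p\ch(\Lambda^p\gu\otimes L)=
\sum_{w(\lambda,k)\ \mathrm{dominant}}(-1)^{l(w)}q^{d_w(\lambda,k)}
\ch\pi_{w(\lambda,k)} .$$
Taking the Euler characteristic we get \eqref{qV} for $\cP=0$.

At $q=1$ the right hand side of \eqref{qV} gives the dimension of
$V(k,\lambda,\cP,\ga)$ for distinct $p_i$. This is the ordinary Verlinde
rule, in the form of \cite[Theorem 3.2]{FL}; see also
\cite[I, section 2]{FJKLM} and \cite{F}. The spaces $V(k,\lambda,\cP,\ga)$
are the fibres of a graded $\C[p_1,\dots,p_n]$--module. It is finitely
generated, because its fibre at $0$ is finite--dimensional. Its fibres at $0$
and at a general point have the same dimension, so it is free. Hence the
natural surjection from $V(k,\lambda,0,\ga)$ to the associated graded space
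of $V(k,\lambda,\cP,\ga)$ is an isomorphism for every $\cP$.
\end{proof}

\subsection{Other types}

\begin{proposition}
Let $\g$ be simple, not of type $A$ or $C$. Let $\ga=0$, $n=2$, $\lambda=0$,
$k\ge2$ and $\cP=(0,1)$. Then \eqref{qV} is false if $\Pi_k^{*2}$ is replaced
by the fusion square of the $\g\oplus\g$--module $\Pi_k$ with the sum $v$ of
highest vectors. So Conjecture 3.6 of \cite{FL} is false for $\g$.
\end{proposition}

\begin{proof}
We compare the multiplicities of the trivial module in degree $2$. The space
$V(k,0,\cP,0)$ is the Zhu algebra $U(\g)/(e_\theta^{k+1})$, with the PBW
filtration and the adjoint action. The Casimir element is not a scalar in
it. So the multiplicity on the left is positive.

For our $\g$ the dominant roots are fundamental weights. Hence, for
$\eta\ne0$, the difference of the highest and the lowest weights of
$\pi_\eta$ is not a root. Take $z_1=0$, $z_2=1$. Then $\mathcal F^3$ is
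generated over $\g\oplus\g$ by the vectors $v\otimes xv$, where
$x\in U(\g\oplus\g)$ has PBW degree at most $3$. The invariant functionals
on $\Pi_k\otimes\Pi_k$ have a basis labelled by $\eta\in\Delta_k$. Such a
functional can be nonzero on $v\otimes xv$ only if $x$ moves a highest vector
to a lowest one for both copies of $\g$. For $\eta\ne0$ this needs degree at
least $4$. So the term $w=1$ has no invariants in degree $2$. All the other
terms have $d_w(0,k)\ge k+1\ge3$.
\end{proof}

\section{Case of the Virasoro algebra}\label{vir}

Here we prove Theorem C. By \cite[Proposition 2]{FFr}, the dimension of
$\pi/A(\cP)\pi$ is the sum of all three--point fusion coefficients of the
model. For $sl_2$ at level $p-2$ there are $\binom{p+1}3$ admissible triples.
The admissible triples of the minimal model come from pairs of admissible
triples at levels $p-2$ and $p'-2$. Each is obtained four times, because the
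symmetry of the Kac table may be applied to any two of the three labels. So
\begin{equation}\label{ver}
\dim\pi/A(\cP)\pi=\frac{(p^3-p)(p'^3-p')}{144}.
\end{equation}

Put $m=(p-1)(p'-1)$.

\begin{lemma}
The space $\pi/A_5\pi$ is the quotient of $\C[L_2,L_3,L_4]$ by an ideal with
$2p-1$ homogeneous generators, of degrees $m,m+1,\dots,m+2p-2$.
\end{lemma}

\begin{proof}
We use the structure of Verma modules \cite{FFu}. The maximal submodule of
the Verma module with highest vector $v$ of weight $0$ is generated by $L_1v$
and by a singular vector $\chi$ of degree $m$. The submodules generated by
these two vectors have a common singular vector of degree
$pp'+p-p'=m+2p-1$. It has the form $u\chi$, where $u\in U(A_1)$ contains
$L_1^{2p-1}$ with a nonzero coefficient.

Pass to the quotient by the submodule generated by $L_1v$. It is a free
$U(A_2)$--module of rank one, and $u\chi=0$ in it. So
$\sum_{j\le2p-2}U(A_2)L_1^j\chi$ is stable under $L_1$, and it is the whole
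submodule generated by $\chi$. It remains to note that $A_5$ is an ideal in
$A_2$ with abelian quotient.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $a(u)$ be the number of monomials in $L_2,L_3,L_4$ of degree at most $u$.
By the lemma, for every $u$,
\begin{equation}\label{low}
\dim\pi/A_5\pi\ge a(u)-\sum_{j=0}^{2p-2}a(u-m-j).
\end{equation}
For $(p,p')=(3,4)$ and $u=8$ this gives $15-4=11$, while \eqref{ver} is $10$.
For $(3,5)$ and $u=12$ it gives $34-12=22$, while \eqref{ver} is $20$.

In general $a(u)$ is the number of partitions of $u$ into parts at most $4$.
Put $v=u+5$. Then $144a(u)$ equals $v^3-3v+e$ for odd $v$ and $v^3-12v+e$ for
even $v$, where for $v\equiv1,\dots,12\pmod{12}$
$$e=2,\ 16,\ -18,\ -16,\ 34,\ 0,\ -34,\ 16,\ 18,\ -16,\ -2,\ 0 .$$
In particular $v^3-12v-16\le144a(u)\le v^3$ for $v\ge6$.

Take $v=(p-1)p'+y$ with $y\ge p+5$. The numbers $u-m-j+5$ in \eqref{low} are
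then $y+i$ with $|i|\le p-1$. So $144$ times the difference between the right
hand sides of \eqref{low} and \eqref{ver} is at least
$$\Phi=v^3-12v-16-(2p-1)\big(y^3+p(p-1)y\big)-(p^3-p)(p'^3-p').$$

If $p\ge4$, take $y=2p'$. Since $(p-3)p'^2-p(p-1)\ge3p+1$, we get
\begin{align*}
\Phi&=p'\Big(3(p-1)\big((p-3)p'^2-p(p-1)\big)-12(p+1)\Big)-16\\
&\ge p'(15p-3)-16>0 .
\end{align*}

If $p=3$ and $p'\ge7$, take $y=\lceil3p'/2\rceil$. We have
$(2+r)^3-5r^3\ge26$ for $\frac32\le r\le\frac85$. Therefore
$$\Phi=(2p'+y)^3-5y^3-24p'^3-42y-16\ge2p'^3-63p'-37>0 .$$
As $p$ and $p'$ are coprime, all cases are covered.
\end{proof}

\end{document}
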